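\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\word}{\mathsf w}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
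\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{The Interacting Star Product as the Asymptotic\\ Expansion of a C$^*$-Algebraic Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that renormalized perturbation theory is the asymptotic expansion of a local quantum theory in which both the coupling constant and $\hbar$ are numbers. The theory is the dynamical C$^*$-algebra of Buchholz and Fredenhagen for a scalar field with any polynomial interaction of degree at least three, on Minkowski spacetime of any dimension. This includes $\ph^4$ in four dimensions.

For every smooth classical solution and every renormalization prescription, we construct states, one for each $\hbar$, in which products of local $S$-matrices have the expansion predicted by perturbative Algebraic Quantum Field Theory, to all orders. The perturbative vacuum of a massive theory is a special case. The expansion holds simultaneously for all test functions of Gevrey class, or in any other countable union of bounded sets. Positivity, unitarity, causal factorization and the Schwinger--Dyson relation hold exactly. We do not claim that the states are Poincar\'e invariant or have positive energy.
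\end{abstract}

\tableofcontents

\section{Introduction}

There are two algebraic constructions of interacting quantum fields that work in four dimensions. Perturbative algebraic quantum field theory (pAQFT) \cite{EG73,BrF00,DF01,BDF09} reproduces the renormalized Feynman series, but its observables are formal power series. The dynamical algebras of Buchholz and Fredenhagen \cite{BuF20} are local, Poincar\'e covariant nets of C$^*$-algebras. They are, however, defined by generators and relations, and it has not been known whether they reproduce the perturbative predictions of an interacting theory.

The problem of connecting the two has been raised from both sides. Hawkins and Rejzner \cite{HR20} gave a formula for the interacting star product in which the coupling constant is a number. It applies to regular, hence nonlocal, interactions, and $\hbar$ remains formal. They remark in their Section~4.2 that in a less formal theory the quantization map would take values in a field of C$^*$-algebras, and the star product would arise as an asymptotic expansion. Buchholz and Fredenhagen \cite[Sec.~3.2]{BuF20} express the hope that their algebras carry states whose Taylor series in Planck's constant are the formal states of Epstein and Glaser.

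The closest earlier results are of three kinds. The formal expansion around a classical solution at finite coupling is studied in \cite{Col16,TZ20}. Unitary local $S$-matrices have been constructed in two dimensions \cite{WMB04,BR18}, where the study of the classical limit goes back to Hepp \cite{Hep74}. In four dimensions, the Fock representation extends to the part of the free dynamical algebra generated by quadratic functionals \cite{BuF21}. See \cite{BFR25} for a review, and \cite{GR26} for recent work that uses the two frameworks in parallel. We know of no earlier states on an interacting dynamical algebra in four dimensions that reproduce perturbation theory.

Here we construct such states. Let $\fA_\hbar$ be the dynamical algebra of the Lagrangian $L/\hbar$, with unitary generators $S_\hbar(F)$. Our main result, Theorem~\ref{main}, provides states $\omega_\hbar$ on $\fA_\hbar$ such that
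\[
\omega_\hbar\bigl(S_\hbar(F_1)^{\pm1}\cdots S_\hbar(F_n)^{\pm1}\bigr)
\]
has the corresponding series of pAQFT as its asymptotic expansion when $\hbar\to0$. Neither the coupling constant nor the classical solution has to be small, and the interaction need not be renormalizable by power counting. The sketch in \cite{BuF20} is phrased in terms of a single state with rescaled arguments. We rescale the Lagrangian, as is also done there, and let the state depend on $\hbar$.

The difficulty is that the defining relations of $\fA_\hbar$ must hold exactly, at all distances and for all functionals, whereas an ultraviolet cutoff normally destroys them. We proceed in three steps.

First we put the interaction on a lattice of world tubes whose radius $a$ is much smaller than their spacing $b$. A signal may cross a tube instantly, but between tubes it cannot exceed the speed of light. The resulting unitary $S$-matrix is therefore causal for the speed $1+O(a/b)$. We show that counterterms located on the tubes make it agree with the Epstein--Glaser series to any prescribed order. This step uses the induction of \cite{EG73}, in the way it is applied to counterterms in \cite{BDF09} and \cite[App.~A]{DFKR14}, together with Symanzik's idea of removing lattice errors by higher derivative terms \cite{Sym83}.

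Next we remove the excess speed. The couplings are passed to the system through an auxiliary register, which delays their effect and reads the response early. This gives exact causality and changes the expansion only at high order.

Finally we impose the Schwinger--Dyson relation, which expresses invariance under shifts of the field. A potential of degree $\nu\geq3$ singles out an origin for the field, namely the zero of its derivative of order $\nu-1$. Couplings measured from this origin are invariant under shifts. We use an auxiliary classical field to keep track of the origin when the perturbation is large. Its action supplies the necessary phases, as in prequantization \cite{Kos70}.

Sections~\ref{sec:alg} and~\ref{sec:pert} review the two frameworks and end with the statement of the theorem. The three steps occupy Sections~\ref{sec:lattice}, \ref{sec:causal} and~\ref{sec:dyn}. In Section~\ref{sec:proof} we complete the proof and draw the consequences for the star product.

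\section{The dynamical algebra}\label{sec:alg}

\subsection{Functionals}
Let $M=\RR^d$, $d\geq2$, be Minkowski spacetime, with points $x=(t,\bx)$. For $c\geq1$ put
\[
J_c^\pm(x)\doteq\{x'\mid |\bx'-\bx|\leq\pm c(t'-t)\},\qquad J^\pm\doteq J_1^\pm .
\]
We write $\Dcal(M)$ for the real test functions. A \emph{double cone} will always be a set $\Ocal=\{|t|+|\bx|<R\}$.

\begin{df}
$\Fcal$ is the space of functionals on $C^\infty(M,\RR)$ of the form
\[
F(\ph)=F(0)+\int f(x,\ph(x))\,dx,\qquad f(x,z)=\sum_{j=1}^{D}f_j(x)z^j,
\]
with $F(0)\in\RR$, $f_j\in\Dcal(M)$ and $D$ arbitrary. The support of $F$ is $\bigcup_j\supp f_j$, and $\Fcal(\Ocal)$ consists of the functionals supported in $\Ocal$.

A subset of $\Fcal$ is \emph{bounded} if its members have bounded degree and are supported in one compact set, and if $F(0)$ and each derivative of each $f_j$ are bounded on it.
\end{df}

\begin{exa}\label{gevrey}
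The functionals with coefficients of Gevrey class, i.e., with $|\partial^\alpha f_j|\leq C^{|\alpha|+1}(\alpha!)^C$ for some $C$, form a countable union of bounded sets. This class is Poincar\'e invariant, and such coefficients are dense in $\Dcal(M)$.
\end{exa}

\subsection{Dynamics}
Fix $m>0$ and a real polynomial $V$ of degree $\nu\geq3$. The Lagrangian is
\[
L=\tfrac12(\partial\ph)^2-\tfrac12m^2\ph^2+V(\ph).
\]
The coupling constants are part of $V$. Since $V$ may contain a quadratic term, $m>0$ is no restriction. With $P\doteq-(\Box+m^2)$, the equation of motion is $P\ph+V'(\ph)=0$. For $\psi\in\Dcal(M)$ put $F^\psi(\ph)\doteq F(\ph+\psi)$ and
\[
\delta L(\psi)(\ph)\doteq\int\Bigl(\ph P\psi+\tfrac12\psi P\psi+V(\ph+\psi)-V(\ph)\Bigr)dx .
\]
Both belong to $\Fcal$.

For a smooth real function $q$, let $\Delta_q^{\rm R/A}$ be the retarded and advanced Green's functions of $P_q\doteq P+q$, and let $\Delta_q\doteq\Delta_q^{\rm R}-\Delta_q^{\rm A}$. The Peierls bracket is
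\[
\{F,G\}(\ph)\doteq\bigl\langle\Delta_{V''(\ph)},F^{(1)}(\ph)\otimes G^{(1)}(\ph)\bigr\rangle .
\]

\subsection{Generators and relations}
\begin{df}
A map $S$ from a vector space of functionals, or of functions on a subset of $M$, to a group is \emph{$c$-causal} if
\be\label{causal}
S(F+G+H)=S(F+G)\,S(G)^{-1}S(G+H)
\ee
whenever $\supp F\cap J_c^-(\supp H)=\varnothing$. It is \emph{causal} if it is $1$-causal.
\end{df}
Multiplying $S$ on the left by a fixed group element preserves this property.

\begin{df}
For $\hbar>0$, the \emph{dynamical algebra} $\fA_\hbar$ is the universal C$^*$-algebra generated by unitaries $S_\hbar(F)$, $F\in\Fcal$, such that $S_\hbar$ is causal, $S_\hbar(C)=e^{iC}$ for constants $C$, and
\be\label{dynamical}
S_\hbar\bigl(F^\psi+\hbar^{-1}\delta L(\psi)\bigr)=S_\hbar(F)\qquad\text{for all }\psi\in\Dcal(M).
\ee
\end{df}

We call \eqref{dynamical} the dynamical relation. This is the on-shell algebra of \cite[Sec.~2.2]{BDFR23} for the functionals of \cite{BuF20}. It is a quotient of the algebra of \cite{BuF20}, so its states are also states on that algebra. The subalgebras generated by functionals supported in given regions form a local, Poincar\'e covariant net. One should think of $S_\hbar(F)$ as the time-ordered exponential of $iF$ in the interacting theory.

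A \emph{word} $\word$ is an element of the free group on the set $\Fcal$. If $S$ maps its letters to a group, then $\word(S)=S(F_1)^{\pm1}\cdots S(F_n)^{\pm1}$ denotes its value.

\section{Perturbation theory}\label{sec:pert}

Fix a smooth real solution $\ph_0$ of the equation of motion. We write
\[
\ep\doteq\sqrt\hbar,\qquad\ph=\ph_0+\ep\eta,\qquad q\doteq V''(\ph_0).
\]
In this section $\ep$ is a formal parameter. The fluctuation $\eta$ is quantized with Planck's constant equal to $1$.

\subsection{The Wick product}
Let $d\mu(p)=d^{d-1}\mathbf p/\bigl((2\pi)^{d-1}2p^0\bigr)$ be the invariant measure on the upper mass shell.

\begin{lemma}\label{modes}
There are solutions $v_p$ of $P_qv_p=0$ such that the functions $e^{ipx}v_p(x)$ form a bounded subset of $C^\infty(M)$, and
\[
W(x,y)\doteq\int v_p(x)\overline{v_p(y)}\,d\mu(p)
\]
is a Hadamard two-point function with $W(x,y)-W(y,x)=i\Delta_q(x,y)$.
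\end{lemma}
\begin{proof}
Let $q'$ be smooth, equal to $q$ for $t\geq0$ and to $0$ for $t\leq-1$. Put
\[
v_p\doteq\bigl(1+\Delta_q^{\rm A}(q'-q)\bigr)\bigl(1-\Delta_{q'}^{\rm R}q'\bigr)e^{-ipx}.
\]
This is the deformation of the vacuum used in \cite{FNW81}, which gives the statements about $W$. By the energy estimate, the two Green's functions are continuous in $L^2_{\rm loc}$ on functions supported in $t\leq0$ and $t\geq-1$, respectively. So are their iterated commutators with derivatives, since $[\partial,\Delta_q^{\rm A}]=-\Delta_q^{\rm A}(\partial q)\Delta_q^{\rm A}$, and similarly for $\Delta^{\rm R}_{q'}$. Hence each $(\partial+ip)^\alpha v_p$ is bounded in $L^2_{\rm loc}$ uniformly in $p$. Now use Sobolev's inequality.
\end{proof}

Fix any such $v_p$. The Wick product of polynomial functionals of $\eta$ is
\[
A\star B\doteq\sum_j\frac1{j!}\bigl\langle A^{(j)},W^{\otimes j}B^{(j)}\bigr\rangle .
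\]
Let $\Hcal$ be the Fock space over $L^2(\mu)$, with vacuum $\Omega$, and let $H_0$ be the second quantization of $p^0$. Put $\|\Psi\|_l\doteq\|(1+H_0)^l\Psi\|$, and let $\Hcal^\infty$ be the space on which all these norms are finite. Substituting $\eta=\int(v_pa_p+\overline{v_p}a_p^*)\,d\mu$ and normal ordering turns $\star$ into the operator product. It sends functionals that vanish on solutions of $P_q\eta=0$ to zero. We use the same symbol for a functional and its operator.

\subsection{Time-ordered products}
\begin{df}\label{prescription}
A \emph{renormalization prescription} is a sequence of symmetric multilinear maps $T_n$ from $\Fcal$ to polynomial functionals of $\eta$, with $T_0=1$ and $\Scal(G)\doteq\sum_n\frac{i^n}{n!}T_n(G^{\otimes n})$, that has the following properties.
\begin{enumerate}
\item[(T1)] Constant arguments factor out of $T_n$, and there are distributions $\mathsf t_{\mathbf l}$ with
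\[
T_n\bigl(\eta^{j_1}(x_1),\dots,\eta^{j_n}(x_n)\bigr)=\sum_{\mathbf l\leq\mathbf j}\mathsf t_{\mathbf l}(x_1,\dots,x_n)\prod_i\binom{j_i}{l_i}\eta(x_i)^{j_i-l_i}.
\]
\item[(T2)] At every point of the wavefront set of $\mathsf t_{\mathbf l}$, the $n$ covectors sum to zero.
\item[(T3)] $\Scal$ is causal and unitary with respect to $\star$.
\item[(T4)] With $\Delta^{\rm F}\doteq W+i\Delta_q^{\rm A}$,
\[
T_{n+1}(\eta(x),G^{\otimes n})=\Bigl(\eta(x)+\int\Delta^{\rm F}(x,y)\frac{\delta}{\delta\eta(y)}\,dy\Bigr)T_n(G^{\otimes n}).
\]
\end{enumerate}
\end{df}
These are standard conditions; (T2) follows from the microlocal spectrum condition because $M$ is flat. Prescriptions exist by \cite{EG73,BrF00,HW02,HW05}. The last of these treats external potentials and (T4). We fix an arbitrary prescription. Lemmas~\ref{product} and~\ref{regular} below show that the operators $T_n(G_1,\dots,G_n)$ are continuous on $\Hcal^\infty$, uniformly on bounded subsets of $\Fcal$.

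\subsection{Interaction}
A \emph{cutoff} for a double cone $\Ocal$ is a function $\chi\in\Dcal(M)$ that equals $1$ on $4\Ocal$. Put
\[
U_\chi\doteq\sum_{j\geq3}\frac{\ep^{j-2}}{j!}\int\chi\,V^{(j)}(\ph_0)\,\eta^j\,dx,\qquad F_\ep(\eta)\doteq F(\ph_0+\ep\eta).
\]
For $F\in\Fcal(\Ocal)$, the perturbative counterpart of $S_\hbar(F)$ is Bogoliubov's relative $S$-matrix
\be\label{relative}
\Scal_\chi(F)\doteq\Scal(U_\chi)^{-1}\Scal(U_\chi+F_\ep).
\ee
Apart from the constant $F(\ph_0)$, which gives a phase, the arguments are of order $\ep$. So \eqref{relative} is a formal power series in $\ep$ with operator coefficients, each of which is exact in $V$ and $\ph_0$.

\begin{lemma}\label{formal}
Let $F\in\Fcal(\Ocal)$, where $\Ocal$ has radius $R$.
\begin{enumerate}
\item[(a)] For $\psi\in\hbar\Dcal(\Ocal)[[\hbar]]$, we have $\Scal_\chi(F^\psi+\hbar^{-1}\delta L(\psi))=\Scal_\chi(F)$ as operators.
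\item[(b)] Let $\chi,\chi'$ be cutoffs, and let $\theta(t)$ be smooth, equal to $1$ for $t\leq-R$ and to $0$ for $t\geq R$. Then $\Scal_{\chi'}(F)=Z^{-1}\Scal_\chi(F)Z$, where $Z\doteq\Scal(U_\chi)^{-1}\Scal(U_{\chi+\theta(\chi'-\chi)})$.
\end{enumerate}
\end{lemma}
Both statements are known, see \cite[Appendix]{BuF20} and \cite{BrF00}. We include the short proofs.
\begin{proof}
(a) Put $\psi'=\psi/\ep$, $G=U_\chi+F_\ep$ and
\[
G_s(\eta)=G(\eta+s\psi')+\int\bigl(s\eta P_q\psi'+\tfrac12s^2\psi'P_q\psi'\bigr)dx .
\]
Because $\ph_0$ is a solution, $G_1=U_\chi+(F^\psi+\hbar^{-1}\delta L(\psi))_\ep$. Also $\partial_sG_s=\langle G_s^{(1)},\psi'\rangle+\eta(P_q\psi')$. By (T1), the first term contributes $\langle\Scal(G_s)^{(1)},\psi'\rangle$ to $\partial_s\Scal(G_s)$. By (T4) and $P_q\Delta^{\rm F}=i$, the second term cancels this and leaves $i\eta(P_q\psi')\Scal(G_s)$, which vanishes on solutions.

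(b) The support of $(1-\theta)(\chi'-\chi)$ does not meet $J^-(\Ocal)$, and that of $\theta(\chi'-\chi)$ does not meet $J^+(\Ocal)$. Apply \eqref{causal} once for each.
\end{proof}

\subsection{Formal states}
The parameter $\ell$ in the next definition is there to allow for adiabatic limits.

\begin{df}\label{formalstate}
A \emph{formal state at $\ph_0$} is a map $\omega=\sum_n\ep^n\omega_n$ from words to $\CC[[\ep]]$ with the following property. For each double cone $\Ocal$ there are a cutoff $\chi$ and series $\Psi_\ell\in\Hcal^\infty[[\ep]]$, $\ell\geq1$, with $\langle\Psi_\ell,\Psi_\ell\rangle=1$, such that:
\begin{itemize}
\item each norm $\|\cdot\|_l$ of each coefficient of $\Psi_\ell$ is polynomially bounded in $\ell$;
\item each coefficient of $\langle\Psi_\ell,\word(\Scal_\chi)\Psi_\ell\rangle-\omega(\word)$ is $O(\ell^{-\infty})$, uniformly for words of bounded length with letters in a bounded subset of $\Fcal(\Ocal)$.
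\end{itemize}
\end{df}

\begin{exa}\label{vector}
Given $\Ocal$ and $\chi$, any unit vector $\Psi\in\Hcal^\infty$ extends to a formal state, with no dependence on $\ell$. For a larger double cone with cutoff $\chi'$, use the vector $Z^{-1}\Psi$ from Lemma~\ref{formal}(b), and repeat this along an exhausting sequence.
\end{exa}

The second example is the vacuum. Its existence is due to Epstein and Glaser \cite{EG73}. We give a proof because we need the rate of convergence.

\begin{prop}\label{vacuum}
Suppose that $V'(0)=V''(0)=0$, $\ph_0=0$ and $v_p=e^{-ipx}$, and that the $\mathsf t_{\mathbf l}$ are tempered and translation invariant, as in \cite{EG73}. Write $\chi_\ell(x)=\chi(x/\ell)$. Then
\[
\omega_{\rm vac}(\word)\doteq\lim_{\ell\to\infty}\langle\Omega,\word(\Scal_{\chi_\ell})\Omega\rangle
\]
exists, is independent of $\chi$, and is a formal state.
\end{prop}
\begin{proof}
Products of time-ordered products, applied to $\Omega$, are tempered and translation covariant vector valued distributions \cite[Thm.~0]{EG73}. In particular, $H_0$ acts on them as a simultaneous time derivative of the test functions. All estimates below are meant coefficientwise.

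Let $h\in\Dcal(M)$ vanish on $4\Ocal$. Lemma~\ref{formal}(b) for the double cone $\ell\Ocal$ gives
\[
\partial_s\word(\Scal_{(\chi+sh)_\ell})\big|_{s=0}=[\word(\Scal_{\chi_\ell}),A_\ell],\qquad
A_\ell\doteq\Scal(U_{\chi_\ell})^{-1}\partial_s\Scal(U_{(\chi+s\theta h)_\ell})\big|_{s=0}.
\]
Since $A_\ell$ is skew-symmetric, the component of $A_\ell\Omega$ along $\Omega$ drops out of the vacuum expectation value of the commutator. The orthogonal component has norm at most $m^{-l}\|H_0^lA_\ell\Omega\|$. The $l$ derivatives produce a factor $\ell^{-l}$, and what remains is bounded by a power of $\ell$ that does not depend on $l$. The vectors $\word(\Scal_{\chi_\ell})^{\pm1}\Omega$ are polynomially bounded, so the expectation value is $O(\ell^{-\infty})$.

The choice $h=-x\cdot\partial\chi$ computes $\ell\partial_\ell$, and proves convergence at this rate. Interpolating linearly between two cutoffs shows that the limit is independent of $\chi$. Finally, take $\Psi_\ell=Z\Omega$, with $Z$ from Lemma~\ref{formal}(b) for $\chi'=\chi_\ell$. It is polynomially bounded by temperedness.
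\end{proof}

We can now state the main result.

\begin{thm}\label{main}
Let $d\geq2$ and let $V$ be a real polynomial of degree at least $3$. Let $\omega$ be a formal state at a smooth solution $\ph_0$, for any renormalization prescription. Let $\mathcal B\subset\Fcal$ be a countable union of bounded sets. Then there are states $\omega_\hbar$ on $\fA_\hbar$, $\hbar>0$, such that
\[
\omega_\hbar\bigl(\word(S_\hbar)\bigr)=\sum_{n<N}\hbar^{n/2}\omega_n(\word)+O(\hbar^{N/2})\qquad(\hbar\to0)
\]
for every $N$ and every word $\word$ with letters in $\mathcal B$.
\end{thm}

Note that $\mathcal B$ enters only in the expansion. The states are defined on all of $\fA_\hbar$.

From now on $\ep=\sqrt\hbar$ is a positive number. For a formal series $A$, we write $[A]_N$ for the sum of its terms of order at most $N$, evaluated at this number.

\section{Renormalization on a sparse lattice}\label{sec:lattice}

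Fix integers $N,D\geq1$ and $\zeta\in\Dcal(M)$. A \emph{coupling} is an element $u\in\Dcal(M,\RR^D)$. Let $\Scal_n(u)$ be the part of order $n$ in $u$ of $\Scal\bigl(\int\zeta\sum_{j=1}^Du_j\eta^j\bigr)$. This section proves the following.

\begin{prop}\label{flat}
There are $\kappa>0$, integers $k,l$ and, for small $\ep$, norm continuous maps $S^\flat$ from couplings to unitaries on $\Hcal$ that are $c$-causal with $c=1+O(\ep^\kappa)$, such that
\[
\Bigl\|S^\flat(u)\Psi-\sum_{n\leq N}\Scal_n(u)\Psi\Bigr\|\leq C\ep^N\|\Psi\|_l\qquad\text{if }\|u\|_{C^k}\leq C_0\ep .
\]
Here $C_0$ is arbitrary, and $C$ depends on $C_0$ but not on $\ep$, $u$ or $\Psi$.
\end{prop}

\subsection{Kernels}
A \emph{kernel of order $n$} is a finite family $X$ of compactly supported distributions $X^{(r)}$ on $M^n\times M^r$. It defines the functional $X(u)=\sum_rX^{(r)}(u^{\otimes n}\otimes\eta^{\otimes r})$. We call the first $n$ variables $x_i$ and the others $y_j$, and we suppress the index $r$ and the components of $u$. Kernels are understood to be symmetrized, which changes neither $X(u)$ nor any estimate below. The derivative along simultaneous time translation of all variables is denoted $\partial_T$.

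Our kernels will depend on a small parameter $b$, and their supports will stay in a fixed compact set. A \emph{scale} is a power $\rho=b^\gamma$ with $0\leq\gamma\leq2$. Put
\[
\|h\|_{k,\rho}\doteq\max_{|\alpha|\leq k}\rho^{|\alpha|}\sup|\partial^\alpha h|,
\]
with the supremum over a fixed compact neighbourhood of the supports.

\begin{df}
We write $X=O_\rho(b^s)$ if there is $k$ such that, for every $l$,
\[
|X(\partial_T^lh)|\leq C_l\,b^s\|h\|_{k,\rho}
\]
with $C_l$ independent of $b$ and $h$.
\end{df}

This bound implies the same bound at any larger scale. It is preserved if $X$ is multiplied by a function that is annihilated by $\partial_T$ and is bounded in every norm $\|\cdot\|_{k,\rho}$.

\begin{lemma}\label{product}
\begin{enumerate}
\item[(a)] If $X=O_\rho(b^s)$ and $Y=O_\rho(b^{s'})$, then $X\star Y=O_\rho(b^{s+s'-s_0})$, where $s_0$ depends only on $d$ and the number of variables.
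\item[(b)] If $X=O_1(b^s)$, then for every $l$ there are $k',l'$ such that
\[
\|X(u_1,\dots,u_n)\Psi\|_l\leq Cb^s\prod_i\|u_i\|_{C^{k'}}\,\|\Psi\|_{l'} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider the term with $j$ contractions. For on-shell momenta $p_1,\dots,p_j$, put $v=v_{p_1}\otimes\dots\otimes v_{p_j}$ and $E=\sum p_i^0$. Let $e_\xi$ be the plane wave $e^{-i\xi\cdot}$ in the uncontracted variables of $X$, and let $\xi_T$ be the sum of the time components of $\xi$.

By Lemma~\ref{modes}, $e_\xi\otimes v$ is a plane wave times an amplitude that is bounded in $C^\infty$. The operator $\partial_T$ multiplies the plane wave by $-i(\xi_T+E)$. Moving $l$ such derivatives onto $X$ and the amplitude gives
\be\label{energy}
|X(e_\xi\otimes v)|\leq C_l\,b^s(1+\rho|\xi|+\rho E)^k(1+|\xi_T+E|)^{-l}.
\ee
Since $E\leq|\xi_T|+|\xi_T+E|$ and $l$ is arbitrary, the term $\rho E$ can be dropped. The same holds for $Y(e_{\xi'}\otimes\bar v)$, with $\xi'_T-E$ in place of $\xi_T+E$.

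The Fourier transform of the contraction is the integral of the product of these two expressions with respect to $\mu^{\otimes j}$. As $(1+E)^{-dj}$ is integrable, it is bounded by
\[
C_l\,b^{s+s'}\rho^{-dj}(1+\rho|\xi|+\rho|\xi'|)^{2k+dj}(1+|\xi_T+\xi'_T|)^{-l}.
\]
After multiplication by a fixed cutoff, a test function $h$ has Fourier transform bounded by $C\|h\|_{k',\rho}(1+\rho|\xi|+\rho|\xi'|)^{-k'}$. For large $k'$, Fourier inversion therefore costs a factor $\rho^{-d}$ for each variable. Since $\rho\geq b^2$, this proves (a).

(b) The operator is a finite sum of Wick monomials with coefficient functions $X(u_1\otimes\dots\otimes u_n\otimes\bar v\otimes v')$. Let $E$ and $E'$ be the energies created and annihilated. As in \eqref{energy}, for every $l''$ the coefficient is bounded by
\[
Cb^s\prod_i\|u_i\|_{C^{2k+l''}}\,(1+E')^k(1+|E-E'|)^{-l''}.
\]
For large $l'$ and $l''$, its product with $(1+E)^l(1+E')^{-l'}$ is square integrable. A Wick monomial with square integrable coefficient is bounded by a power of the number operator, and the number operator is bounded by $H_0/m$. This gives (b), after increasing $l'$.
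\end{proof}

For a nonempty proper subset $I\subset\{1,\dots,n\}$, let
\[
C_I\doteq\{x\in M^n\mid x_i\notin J_2^-(x_j)\text{ for all }i\in I,\ j\notin I\}.
\]
These open sets cover the complement of the thin diagonal and are invariant under translations and dilations. Fix a subordinate partition of unity $\vartheta_I$ with the same invariance.

\begin{lemma}\label{regular}
$\Scal_n=O_1(1)$.
\end{lemma}
\begin{proof}
Call a distribution \emph{uniform} if, on each compact set, all its derivatives along simultaneous translations have order at most some fixed $k$. A uniform distribution satisfies the wavefront condition in (T2). By (T1), it suffices to show that every $\mathsf t_{\mathbf l}$ is uniform. For $n=1$ it is smooth by (T2).

Let $n>1$. By causality, $\mathsf t_{\mathbf l}$ agrees on $C_I$ with the value $\mathsf t_I$ at $\eta=0$ of a product $T_{|I|}\star T_{n-|I|}$. By induction and the proof of Lemma~\ref{product}(a), with total momentum in place of total energy, $\mathsf t_I$ is uniform on $M^n$.

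Work over a compact set and let $k$ bound the orders there. Let $\Pi h$ be the Taylor polynomial of $h$ of order $k$ in the differences $x_i-x_1$, multiplied by a fixed cutoff function of these differences. Then $\vartheta_I(h-\Pi h)$ is of class $C^k$, with norm at most $C\|h\|_{C^{2k+1}}$. These operations commute with translations, so
\[
h\mapsto\sum_I\mathsf t_I\bigl(\vartheta_I(h-\Pi h)\bigr)
\]
is uniform. It differs from $\mathsf t_{\mathbf l}$ by a distribution that is supported on the diagonal and has conormal wavefront set. Such a distribution is locally a finite sum of transverse derivatives of the delta function with smooth coefficients, so it is uniform too.
\end{proof}

\subsection{Vertices}
Let $Q\geq2$ be an integer, which will be chosen last. Constants and orders of distributions may depend on $Q$, but we must keep track of how the powers of $b$ depend on it. For $1\leq n\leq N+1$ put
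\[
K_n\doteq Q^{N+1-n},\qquad\rho_n\doteq b^{1-1/K_n},\qquad a\doteq b^{1+1/K_1}.
\]
Then $b^2\leq a<b<\rho_1<\dots<\rho_{N+1}=1$, and for $n\leq N$
\be\label{scales}
(\rho_n/a)^{K_n}\leq b^{-2},\qquad(\rho_n/\rho_{n+1})^{K_n}=b^{Q-1}.
\ee
Choose a real test function $\jmath$ on the unit ball of $\RR^{d-1}$, with integral $1$, whose moments of orders $1,\dots,K_1$ vanish. Let $J$ be spatial convolution with $a^{1-d}\jmath(\bx/a)$, applied in each variable $y_j$.

\begin{df}
A \emph{vertex} of order $n\leq N$ is a kernel of the form
\[
Z_n(h)=\sum_{\bx\in b\ZZ^{d-1}}\ \sum_{|\alpha|\leq K_n}\int c_{\alpha,\bx}(t)\,(\partial^\alpha Jh)\bigl((t,\bx),\dots,(t,\bx)\bigr)\,dt,
\]
with specified smooth real coefficients that vanish for $(t,\bx)$ outside a fixed compact set. It has \emph{weight} $s$ if $\|c_{\alpha,\bx}\|_{C^l}\leq C_l\,b^{-s}a^{|\alpha|}$ for every $l$.
\end{df}

Given vertices $Z=(Z_1,Z_2,\dots)$, we can write
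\[
\sum_nZ_n(u)=\int\Lcal(t)\,dt,\qquad\Lcal(t)=\sum_\bx\Lcal_\bx(t).
\]
Here $\Lcal_\bx(t)$ is a real polynomial in the fields $(a\partial)^\alpha J\eta(t,\bx)$, and its coefficients depend on $u$ only through the jet of $u$ at $(t,\bx)$. Let $\Scal^Z_n(u)$ be the part of order $n$ in $u$ of the Dyson series
\[
\Scal^Z(u)\doteq\sum_ji^j\int_{t_1>\dots>t_j}\Lcal(t_1)\star\dots\star\Lcal(t_j)\,dt_1\cdots dt_j .
\]

\begin{lemma}\label{dyson}
$\Scal^Z$ is unitary, and it is $c$-causal for $c=(1-2a/b)^{-1}$. If the vertices have weight $s$, then $\Scal_n^Z=O_a(b^{-s'})$, where $s'$ depends only on $s$, $n$, $d$ and the degrees of the vertices in $\eta$.
\end{lemma}
\begin{proof}
Unitarity holds because $\Lcal(t)$ is real. Suppose that $c|t-t'|<|\bx-\bx'|$ for two lattice points. Then $|\bx-\bx'|\geq b$, so $|t-t'|<|\bx-\bx'|-2a$. Hence the fields in $\Lcal_\bx(t)$ commute with those in $\Lcal_{\bx'}(t')$.

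Let $f,h$ be couplings with $\supp f$ disjoint from $\Gamma\doteq J_c^-(\supp h)$. A factor located in $\Gamma$ commutes with every earlier factor located outside $\Gamma$. So the Dyson series is a product $A(u)\star B(u)$, where $B$ is the Dyson series of the factors in $\Gamma$ and $A$ is that of the others. Adding $h$ to $u$ does not change $A$, and adding $f$ does not change $B$. This gives \eqref{causal}.

By Lemma~\ref{modes} and integration by parts, $Jv_p$ is $e^{-ipx}$ times an amplitude whose derivatives are all $O((1+a|\mathbf p|)^{-\infty})$. Therefore, on compact sets,
\be\label{smeared}
\bigl|\partial_T^l(a\partial_x)^\alpha(a\partial_y)^{\alpha'}JW(x,y)\bigr|\leq C_{l\alpha\alpha'}\,a^{1-d}.
\ee
The domain $t_1>\dots>t_j$ is invariant under simultaneous translation. In $\Scal_n^Z(\partial_T^lh)$ we can therefore move $\partial_T^l$ onto the coefficients and the contractions. Each vertex then contributes $b^{-s}$ and a sum over $O(b^{1-d})$ sites, and each contraction contributes $a^{1-d}\leq b^{2-2d}$. Every remaining derivative comes with a factor $a$.
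\end{proof}

\begin{lemma}\label{localize}
Let $Y=O_a(b^{-s})$ be a real kernel of order $n\leq N$, supported where all variables are within $O(\rho_n)$ of each other. Then there is a vertex $Z_n$ of weight $s+2$, of no higher degree in $\eta$, such that $Y-Z_n=O_{\rho_{n+1}}(b^{Q-s-d})$.
\end{lemma}
\begin{proof}
Write $\rho=\rho_n$, $\rho'=\rho_{n+1}$ and $K=K_n$. Use a partition of unity at scale $b$ in the spatial part of $x_1$ to write $Y=\sum_\bx Y_\bx$. There are $O(b^{1-d})$ terms, and they are $O_a(b^{-s})$ uniformly in $\bx$.

For fixed $\bx$, use coordinates $(t,w)$, where $t$ is the time of $x_1$ and $w$ collects the remaining coordinates of all variables relative to $(t,\bx)$. Then $\partial_T=\partial_t$, and $|w|\leq C\rho$ on the support of $Y_\bx$. Choose a test function $\gamma$ with $\gamma(w/\rho)=1$ near this support, and define distributions on $\RR$ by
\[
c_{\alpha,\bx}(g)\doteq\frac1{\alpha!}Y_\bx\bigl(g(t)\,w^\alpha\gamma(w/\rho)\bigr).
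\]
They satisfy $|c_{\alpha,\bx}(g^{(l)})|\leq C_lb^{-s}\rho^{|\alpha|}\|g\|_{C^k}$, with $k$ independent of $l$. Taking $g$ to be a plane wave shows that they are smooth, with
\[
\|c_{\alpha,\bx}\|_{C^l}\leq C_l\,b^{-s}\rho^{|\alpha|}.
\]
Let $Z_n$ have these coefficients, with $\partial^\alpha=\partial_w^\alpha$. By \eqref{scales}, it has weight $s+2$.

If we omit $J$ from $Z_n$, the error at the site $\bx$ is $Y_\bx\bigl(\gamma(w/\rho)(h-h_K)\bigr)$, where $h_K$ is the Taylor polynomial of $h$ of order $K$ in $w$. Taylor's theorem gives
\[
\|\gamma(w/\rho)(h-h_K)\|_{k,a}\leq\|\gamma(w/\rho)(h-h_K)\|_{k,\rho}\leq C(\rho/\rho')^K\|h\|_{k+K+1,\rho'} .
\]
The vanishing moments of $\jmath$ give $\|h-Jh\|_{K,\rho}\leq C(a/\rho')^K\|h\|_{2K,\rho'}$, which controls the error from restoring $J$. Both operations commute with $\partial_T$. Each site thus contributes $O_{\rho'}(b^{Q-1-s})$ by \eqref{scales}, and we sum over the sites.
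\end{proof}

\subsection{Counterterms}
\begin{lemma}\label{match}
There is $s$, independent of $Q$, such that for every $Q$ there are vertices $Z_1,\dots,Z_N$ of weight $s$, with $Z_n$ of degree at most $nD$ in $\eta$, for which
\[
R_n\doteq\Scal_n-\Scal_n^Z=O_{\rho_{n+1}}(b^{Q-s})\qquad(1\leq n\leq N).
\]
\end{lemma}
\begin{proof}
We use induction on $n$. The number $s$ is increased finitely many times, by amounts that do not depend on $Q$. Suppose that $Z=(Z_1,\dots,Z_{n-1})$ has been constructed, and put $Y\doteq\Scal_n-\Scal_n^Z$. Adding a vertex $Z_n$ gives $R_n=Y-iZ_n$ and does not change $R_j$ for $j<n$.

By Lemma~\ref{regular}, $\Scal_j=O_a(b^{-2k})$ for $j\leq n$, with $k$ independent of $Q$. Together with Lemma~\ref{dyson}, this shows that $\Scal_j$, $\Scal_j^Z$ and $Y$ are $O_a(b^{-s})$. On their supports, each $y$-variable is within distance $a$ of some $x$-variable. For $j<n$ we have $R_j=O_{\rho_n}(b^{Q-s})$.

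Both series are unitary, so
\[
Y+\overline Y=-\sum_{0<j<n}\Bigl(\overline{R_j}\star\Scal_{n-j}+\overline{\Scal_j^Z}\star R_{n-j}\Bigr).
\]
By Lemma~\ref{product}(a), $\operatorname{Re}Y=O_{\rho_n}(b^{Q-s})$.

For small $b$, both series are $2$-causal. Polarizing \eqref{causal} with $G=0$ shows that on $C_I$, with $j=|I|$,
\[
\binom njY=R_j\star\Scal_{n-j}+\Scal_j^Z\star R_{n-j},
\]
where the left factors carry the variables indexed by $I$. The right side is $O_{\rho_n}(b^{Q-s})$ as well. Let $\gamma_n$ be a fixed test function of the rescaled differences $(x_i-x_1)/\rho_n$, equal to $1$ near $0$. The functions $(1-\gamma_n)\vartheta_I$ are annihilated by $\partial_T$ and bounded in every norm $\|\cdot\|_{k,\rho_n}$. Hence $(1-\gamma_n)Y=O_{\rho_n}(b^{Q-s})$. For $n=1$ we take $\gamma_1=1$.

What is left of $Y$ is $i\gamma_n\operatorname{Im}Y$. Let $Z_n$ be the vertex that Lemma~\ref{localize} assigns to $\gamma_n\operatorname{Im}Y$.
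\end{proof}

\begin{proof}[Proof of Proposition~\ref{flat}]
Take the vertices of Lemma~\ref{match}. As an operator, $\Lcal_\bx(t)$ is a real linear combination of symmetrized products of the self-adjoint fields $\Phi=(a\partial)^\alpha J\eta(t,\bx)$. Replace each $\Phi$ by $\Lambda\sin(\Phi/\Lambda)$ and sum over $\bx$. This gives bounded self-adjoint operators $\Lcal^\Lambda(t)$, strongly continuous and compactly supported in $t$. Let $S^\flat(u)$ be their Dyson series. It converges in norm for every $u$, is unitary, and is norm continuous in $u$. The argument of Lemma~\ref{dyson} shows that it is $c$-causal.

By Duhamel's formula and unitarity, $S^\flat(u)\Psi$ differs from the sum of the terms with at most $N$ factors by at most
\[
\int_{t_1>\dots>t_{N+1}}\|\Lcal^\Lambda(t_1)\cdots\Lcal^\Lambda(t_{N+1})\Psi\|\,dt_1\cdots dt_{N+1}.
\]
We have $\Lambda\sin(\Phi/\Lambda)=\int_0^1\Phi\cos(\lambda\Phi/\Lambda)\,d\lambda$, and the operators $e^{i\lambda\Phi}$ with $|\lambda|\leq1$ are uniformly bounded on the domain of each power of the number operator. For $\|u\|_{C^k}\leq1$, replacing $\Lcal^\Lambda$ by $\Lcal$ in all these terms therefore costs at most $C(b)\Lambda^{-1}\|\Psi\|_l$. We choose $\Lambda$ so large that this is at most $\ep^N\|\Psi\|_l$.

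Now let $\|u\|_{C^k}\leq C_0\ep$. By \eqref{smeared}, each $\Phi$ is smeared with a one-particle vector of norm $O(b^{1-d})$. So the finitely many terms of order greater than $N$ in $u$, including the remainder, are bounded by $C\ep^{N+1}b^{-s'}\|\Psi\|_l$, with $s'\geq1$ independent of $Q$. The other terms add up to $\sum_{n\leq N}\Scal_n^Z(u)\Psi$. By Lemmas~\ref{match} and~\ref{product}(b), this differs from $\sum_{n\leq N}\Scal_n(u)\Psi$ by at most $Cb^{Q-s}\|\Psi\|_l$.

Set $b=\ep^{1/s'}$ and choose $Q\geq s+Ns'$. Both errors are then $O(\ep^N)$, and $c-1=O(a/b)=O(\ep^\kappa)$ with $\kappa=1/(s'K_1)$.
\end{proof}

\section{Exact causality}\label{sec:causal}

Fix $N$, $D\geq\nu$, a double cone $\Ocal$ and a cutoff $\chi$. For $f\in\Dcal(M,\RR^D)$, write $F_f(\ph)\doteq\int\sum_jf_j\ph^j\,dx$.

\begin{df}
Let $\Kcal$ be a Hilbert space with a unit vector $\Xi$, both depending on $\ep$. Let $A$ be a unitary formal series with coefficients continuous on $\Hcal^\infty$ and with scalar leading term. A family of unitaries $A_\ep$ on $\Kcal\otimes\Hcal$ is \emph{close} to $A$ if, for some $l$,
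\[
\|A_\ep(\Xi\otimes\Psi)-\Xi\otimes[A]_N\Psi\|\leq C\ep^N\|\Psi\|_l\qquad\text{for all }\Psi\in\Hcal^\infty .
\]
\end{df}
Closeness is preserved by products, as one sees by applying the estimate for the left factor $A$ to $[B]_N\Psi$. Applying it to $[A^{-1}]_N\Psi$ shows that it is preserved by inverses.

\begin{prop}\label{sharp}
For small $\ep$ there are a finite set $\Gamma\subset\Ocal$, a pair $(\Kcal,\Xi)$, and a causal map $S^\sharp$ from functions $\Gamma\to\RR^D$ to unitaries on $\Kcal\otimes\Hcal$, with $S^\sharp(0)=1$, such that $S^\sharp(f|_\Gamma)$ is close to $\Scal_\chi(F_f)$, uniformly for $f$ in bounded subsets of $\Dcal(\Ocal,\RR^D)$.
\end{prop}

We first need to reconstruct a function from its values on a grid, using only earlier values or only later ones. Let $e=(1,\mathbf 0)$.

\begin{lemma}\label{interpolation}
For every $K$ there are $\beta^\pm\in\Dcal(M)$, supported in $J^\pm(\pm e)$, such that $\sum_{y\in\ZZ^d}\pi(y)\beta^\pm(x-y)=\pi(x)$ for all polynomials $\pi$ of degree at most $K$.
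\end{lemma}
\begin{proof}
By Poisson summation, it suffices that $\hat\beta^\pm-1$ vanishes to order $K+1$ at $0$ and that $\hat\beta^\pm$ vanishes to order $K+1$ on $2\pi\ZZ^d\setminus\{0\}$. These are the conditions of Strang and Fix \cite{SF73}. Take a test function whose integer translates sum to $1$. Its convolution power of order $K+1$ satisfies the second condition and has integral $1$. Translate it into the cone, and apply a real differential operator with constant coefficients to achieve the first condition.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Apply Proposition~\ref{flat} with $\zeta=1$ on $\supp\chi$. For $f\in\Dcal(M,\RR^D)$, define a coupling $u(f)$ and a unitary $G(f)$ by
\[
U_\chi+(F_f)_\ep=F_f(\ph_0)+\int\sum_ju_j(f)\eta^j\,dx,\qquad G(f)\doteq e^{iF_f(\ph_0)}S^\flat(u(f)).
\]
The map $u$ is affine and pointwise, so $G$ is $c$-causal. Also $\|u(f)\|_{C^k}\leq C\ep(1+\|f\|_{C^k})$ for $f$ supported in a fixed compact set.

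Put $\tau=\ep^{\kappa/2}$ and $\Gamma=\tau\ZZ^d\cap\Ocal$. For $g:\Gamma\to\RR^D$, let
\[
(I^\pm g)(x)\doteq\sum_{y\in\Gamma}g(y)\,\beta^\pm\bigl((x-y)/\tau\bigr).
\]
For $f\in\Dcal(\Ocal,\RR^D)$, Lemma~\ref{interpolation} and Taylor's theorem give $\|I^\pm f-f\|_{C^k}\leq C\tau^{K+1-k}\|f\|_{C^{K+1}}$. We choose $K$ so large that, on bounded sets,
\be\label{interr}
\|I^\pm f-f\|_{C^k}=O(\ep^{3N}\tau^d).
\ee

Let $\Ucal\subset\Dcal(M,\RR^D)$ be the sum of the ranges of $I^+$ and $I^-$. It has dimension $O(\tau^{-d})$. Put $\Kcal=L^2(\Ucal)$, with Lebesgue measure. On $\Kcal\otimes\Hcal=L^2(\Ucal,\Hcal)$, let $\mathbf G$ act on the fibre over $\xi$ by $G(\xi)$, and let $\Theta(v)$ move the fibre over $\xi$ to the fibre over $\xi+v$. Define
\[
T(g)\doteq\Theta(-I^-g)\,\mathbf G\,\Theta(I^+g),\qquad S^\sharp(g)\doteq T(0)^{-1}T(g).
\]
Thus $T(g)$ acts on the fibre over $\xi$ by $G(\xi+I^+g)$ and moves it to $\xi+(I^+-I^-)g$.

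\emph{Causality.} Let $f,g,h:\Gamma\to\RR^D$ with $\supp f\cap J^-(\supp h)=\varnothing$. We claim that
\be\label{margin}
\supp I^+f\cap J_c^-(\supp I^-h)=\varnothing .
\ee
Otherwise there are $y\in\supp f$, $y'\in\supp h$ and points $x\in J^+(y+\tau e)$, $x'\in J^-(y'-\tau e)$ of a fixed bounded set with $x\in J_c^-(x')$. Since $c-1=O(\tau^2)$, we have $x\in J^-(x'+2\tau e)$ for small $\ep$. This implies $y\in J^-(y')$, a contradiction.

The product $T(f+g)T(g)^{-1}T(g+h)$ equals
\[
\Theta(-I^-(f+g))\,\mathbf G\,\Theta(I^+f)\,\mathbf G^{-1}\,\Theta(-I^-h)\,\mathbf G\,\Theta(I^+(g+h)).
\]
It moves the fibre over $\xi$ to $\xi+(I^+-I^-)(f+g+h)$. With $v=\xi+I^+(g+h)-I^-h$, it acts on this fibre by
\[
G(v+I^+f)\,G(v)^{-1}G(v+I^-h)=G\bigl(\xi+I^+(f+g+h)\bigr),
\]
where we used \eqref{margin}. So the product is $T(f+g+h)$, and $S^\sharp$ is causal.

\emph{Approximation.} Let $\Xi$ be the normalized characteristic function of the ball $\|\xi\|_{C^k}\leq\ep^N$ in $\Ucal$. The intersection of this ball with its translate by $v$ contains the ball of radius $\ep^N-\|v\|_{C^k}$. Hence
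\[
\|\Theta(v)\Xi-\Xi\|^2\leq2\,\ep^{-N}\|v\|_{C^k}\dim\Ucal .
\]
For $v=(I^+-I^-)f$, this is $O(\ep^{2N})$ by \eqref{interr}. For $\xi$ in the ball, $\xi+I^+f$ differs from $f$ by $O(\ep^N)$ in $C^k$. Proposition~\ref{flat} and Lemma~\ref{product}(b), with $k$ taken large enough for both, give
\[
\bigl\|G(\xi+I^+f)\Psi-[\Scal(U_\chi+(F_f)_\ep)]_N\Psi\bigr\|\leq C\ep^N\|\Psi\|_l .
\]
So $T(f|_\Gamma)$ is close to $\Scal(U_\chi+(F_f)_\ep)$. Multiplying by $T(0)^{-1}$ completes the proof.
\end{proof}

\section{The dynamical relation}\label{sec:dyn}

Shifting $\ph$ by a constant gives a Lagrangian of the same form, with an isomorphic dynamical algebra and the same perturbation theory. We may therefore assume that
\[
V(0)=0,\qquad V^{(\nu-1)}(0)=0 .
\]
For $F\in\Fcal$, the total potential is $V_F(x,z)\doteq V(z)+\hbar f(x,z)$. If $F'=F^\psi+\hbar^{-1}\delta L(\psi)$, then
\be\label{shift}
V_{F'}(x,z)=V_F(x,z+\psi)+zP\psi+\tfrac12\psi P\psi-\varrho(x),\qquad F'(0)=F(0)+\hbar^{-1}\!\int\varrho\,dx,
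\ee
where $\varrho\doteq V_F(x,\psi)+\tfrac12\psi P\psi$ is supported in $\supp\psi$.

\subsection{Normal forms}
\begin{df}
An \emph{origin} of $F$ at $x$ is a simple real root $o$ of $\partial_z^{\nu-1}V_F(x,\cdot)$. It extends uniquely to a germ of a smooth family of roots, and its \emph{source} is the number
\[
E_o\doteq(Po)(x)+\partial_zV_F(x,o).
\]
\end{df}
Since $\nu-1\geq2$, eq.~\eqref{shift} shows that the origins of $F'$ are the numbers $o-\psi(x)$, and that they have the same sources.

\begin{df}
Put $E_*\doteq|V'(0)|+1$. A functional $F$ of degree at most $D$ is \emph{small} if there is $o_F\in\Dcal(M)$, supported in $\supp F$, such that at every $x$:
\begin{itemize}
\item $o_F(x)$ is an origin, $|o_F(x)|\leq\frac12$, and its source has modulus at most $E_*$;
\item all other origins are at distance greater than $1$ from $o_F(x)$.
\end{itemize}
The \emph{normal form} of $F$ is then $\hat F\doteq F^{o_F}+\hbar^{-1}\delta L(o_F)$, with coefficients $\hat f$.
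\end{df}

\begin{lemma}\label{small}
Let $B\subset\Fcal(\Ocal)$ be bounded, with degrees at most $D$. For small $\hbar$, every $F\in B$ is small. Moreover, $o_F/\hbar$, $\hat f$ and $\hat F(0)$ are smooth in $x$ and $\hbar$ up to $\hbar=0$, with all derivatives bounded uniformly on $B$.
\end{lemma}
\begin{proof}
We have $\partial_z^{\nu-1}V_F=V^{(\nu)}z+\hbar\,\partial_z^{\nu-1}f$, where $V^{(\nu)}$ is a nonzero constant. For small $|\hbar|$ its derivative does not vanish on $[-2,2]$, and it has exactly one root $o_F$ there. This root vanishes for $\hbar=0$ and outside $\supp F$. The implicit function theorem gives the bounds on $o_F/\hbar$, and these imply the bounds on $\hat F$. The source is $V'(0)+O(\hbar)$.
\end{proof}

The main result of this section turns any causal map into a state on $\fA_\hbar$.

\begin{prop}\label{extension}
Let $\hbar>0$ and let $\Gamma\subset M$ be finite. Let $S^\sharp$ be a causal map from functions $\Gamma\to\RR^D$ to the unitaries of a Hilbert space, with $S^\sharp(0)=1$. For small $F$ put
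\[
S'(F)\doteq e^{i\hat F(0)}S^\sharp(\hat f|_\Gamma).
\]
Then for every unit vector $\Phi$ there is a state on $\fA_\hbar$ whose value on $\word(S_\hbar)$ is $\langle\Phi,\word(S')\Phi\rangle$ for every word $\word$ with small letters.
\end{prop}

We will satisfy finitely many relations at a time and then pass to a limit. Fix a finite set $\mathcal R$ of instances of the defining relations of $\fA_\hbar$, and a finite set $\Gcal\subset\Fcal$ that contains $0$ and all arguments of $S_\hbar$ occurring in $\mathcal R$.

\subsection{Modified potentials}
The classical equation with potential $V_F$ need not have global solutions, and $o_F$ does not solve it. We correct both defects while keeping the transformation law \eqref{shift}.

\begin{lemma}\label{modified}
There are real Borel functions $\tilde V_F(x,z)$, $F\in\Gcal$, smooth in $z$ and vanishing for $x$ outside a compact set, such that:
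\begin{enumerate}
\item[(i)] $\tilde V_F(x,0)$, $\partial_z\tilde V_F(x,0)$ and $\partial_z^2\tilde V_F(x,z)$ are bounded;
\item[(ii)] $\tilde V_F(x,\cdot)=\tilde V_G(x,\cdot)$ for $x\notin\supp(F-G)$;
\item[(iii)] \eqref{shift} holds with $\tilde V$ in place of $V$, and with the same $\varrho$, for each dynamical relation in $\mathcal R$;
\item[(iv)] if $F$ is small, then $\tilde V_F(x,o_F)=V_F(x,o_F)$ and $Po_F+\partial_z\tilde V_F(x,o_F)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $x$, form a graph with vertex set $\Gcal$. Draw an edge from $F$ to $F'$ with label $\psi(x)$ for each dynamical relation in $\mathcal R$. Draw an edge with label $0$ between $F$ and $G$ whenever $V_F(x,\cdot)=V_G(x,\cdot)$. Along an edge, the polynomial $\partial_z^2V_F(x,\cdot)$ is translated by the label. So in a connected component, either all these polynomials are constant or none is.

In the first case put $w_F(x,\cdot)=0$. In the second case, the signed sum of the labels around any cycle vanishes, because a nonconstant polynomial is not periodic. There are therefore unique numbers $z_F(x)$ that decrease by the label along each edge and vanish at the first vertex of the component, in a fixed enumeration of $\Gcal$. They satisfy $|z_F|\leq C_1\doteq\sum\sup|\psi|$, where the sum is over the dynamical relations in $\mathcal R$. Choose $\gamma\in\Dcal(\RR)$ equal to $1$ on $[-C_1-1,C_1+1]$, and define $w_F$ by
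\[
\partial_z^2w_F=\bigl(\gamma(z-z_F)-1\bigr)\,\partial_z^2V_F,\qquad w_F=0\text{ near }z=z_F .
\]
In both cases $w_F$ vanishes for $|z|\leq1$ and is translated by the label along each edge, and $\partial_z^2(V_F+w_F)$ is bounded for $x$ in compact sets. It is Borel, since the graph and the case distinctions are constant on the pieces of a finite Borel partition of $M$.

Choose $\beta\in\Dcal((-1,1))$ with $\beta(0)=0$ and $\beta'(0)=1$. Let $\bar E_o$ be the point of $[-E_*,E_*]$ nearest to $E_o$. Let $M_0$ be a compact set containing the supports of all $F\in\Gcal$ and of all $\psi$ in $\mathcal R$. For $x\in M_0$ put
\[
\tilde V_F(x,z)\doteq V_F(x,z)+w_F(x,z)-\sum_o\bar E_o\,\beta(z-o),
\]
with the sum over the origins of $F$ at $x$. For $x\notin M_0$ put $\tilde V_F=0$.

The sum has a bounded number of terms. It is Borel, because the set of pairs $(x,o)$ is a countable union of graphs of smooth functions. It depends only on the germ of $f$ at $x$, and it is translated by $\psi(x)$ under \eqref{shift}. This gives (i)--(iii). If $F$ is small, only the term $o=o_F(x)$ contributes near $z=o_F(x)$. It vanishes there and has derivative $E_o$, which gives (iv).
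\end{proof}

\subsection{The representation}
\begin{proof}[Proof of Proposition~\ref{extension}]
Let $X$ be the set of real solutions of $P\sigma=0$ with Cauchy data in $H^1\times L^2$. By (i), the equation
\be\label{frame}
P\ph+\partial_z\tilde V_F(x,\ph)=0
\ee
has a globally Lipschitz nonlinearity. Picard iteration and the energy estimate show that its Cauchy problem in $H^1\times L^2$ has unique global solutions in both time directions, with propagation speed at most $1$. For $\sigma\in X$, let $\ph$ be the solution that equals $\sigma$ in the far past, and let $s_F\sigma\in X$ be the free solution that it equals in the far future. Then $s_F$ is a bijection of $X$.

To $(F,\ph)$ we assign a phase and a function on $\Gamma$. The phase is
\[
A\doteq F(0)+\hbar^{-1}\int\Bigl(\tilde V_F(x,\ph)+\tfrac12\ph P\ph\Bigr)dx .
\]
The integrand is integrable and compactly supported, by \eqref{frame}. If $\ph$ agrees almost everywhere near $y\in\Gamma$ with a smooth function, let $g(y)\in\RR^D$ consist of the coefficients of $z,\dots,z^D$ in
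\[
\hbar^{-1}\bigl(V_F(y,\ph(y)+z)+z\,P\ph(y)-V(z)\bigr).
\]
Otherwise put $g(y)=0$. On the tensor product of $\ell^2(X)$ with the given Hilbert space, define unitaries by
\[
\pi'(F)(\delta_\sigma\otimes\Phi')\doteq e^{iA}\,\delta_{s_F\sigma}\otimes S^\sharp(g)\Phi',\qquad\pi(F)\doteq\pi'(0)^{-1}\pi'(F).
\]
We check the relations in $\mathcal R$. For a constant $C$, property (ii) gives $\pi(C)=e^{iC}$.

\emph{Dynamical relations.} By (iii), $\ph$ solves \eqref{frame} for $F$ exactly when $\ph-\psi$ solves it for $F'$. The two have the same incoming and outgoing data. By \eqref{shift} they give the same $g$, and their phases differ by $(2\hbar)^{-1}\int(\ph P\psi-\psi P\ph)=0$. Hence $\pi(F')=\pi(F)$.

\emph{Causal relations.} Suppose that $\supp F\cap J^-(\supp H)=\varnothing$. The open sets
\[
M_-\doteq M\setminus J^+(\supp F),\qquad M_+\doteq M\setminus J^-(\supp H)
\]
cover $M$. They contain the far past and the far future, respectively. We use the index $jk$ for the functional $jF+G+kH$.

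Given a solution $\ph_{11}$, let $\ph_{01}$ have the same incoming data and let $\ph_{10}$ have the same outgoing data. By (ii) and finite propagation speed, $\ph_{01}=\ph_{11}$ on $M_-$ and $\ph_{10}=\ph_{11}$ on $M_+$. So $\ph_{00}\doteq\ph_{10}+\ph_{01}-\ph_{11}$ equals $\ph_{10}$ on $M_-$ and $\ph_{01}$ on $M_+$. It therefore solves \eqref{frame} for $G$, with the incoming data of $\ph_{10}$ and the outgoing data of $\ph_{01}$. This shows that $s_{11}=s_{10}s_{00}^{-1}s_{01}$.

The integrand of $A$ and the function $g$ depend locally on the functional and the solution. Comparing them on $M_-$ and on $M_+$ gives
\[
A_{11}=A_{10}-A_{00}+A_{01},\qquad g_{11}=g_{10}-g_{00}+g_{01}.
\]
Moreover, $g_{10}-g_{00}$ is supported in $J^+(\supp F)$ and $g_{01}-g_{00}$ in $J^-(\supp H)$. Since $S^\sharp$ is causal, $S^\sharp(g_{11})=S^\sharp(g_{10})S^\sharp(g_{00})^{-1}S^\sharp(g_{01})$. So $\pi'$, and hence $\pi$, satisfies \eqref{causal}.

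\emph{Small functionals.} If $F$ is small and $\sigma=0$, then $\ph=o_F$ by (iv). Hence $s_F0=0$, $A=\hat F(0)$ and $g=\hat f|_\Gamma$. This applies in particular to $F=0$, so
\be\label{restrict}
\pi(F)(\delta_0\otimes\Phi')=\delta_0\otimes S'(F)\Phi' .
\ee

\emph{The limit.} Put $\pi(F)=1$ for $F\notin\Gcal$. Then $\word\mapsto\langle\delta_0\otimes\Phi,\word(\pi)(\delta_0\otimes\Phi)\rangle$ is a normalized positive definite function on the free group. By Tychonoff's theorem, these functions have a pointwise cluster point along the directed set of pairs $(\mathcal R,\Gcal)$. Every defining relation eventually holds for $\pi$, so it holds in all matrix elements of the GNS representation of the cluster point. This is therefore a representation of $\fA_\hbar$. By \eqref{restrict}, its cyclic vector gives the required state.
\end{proof}

\begin{rem}\label{trivial}
Taking $S^\sharp=1$ shows that $\fA_\hbar$ has a state for every $\hbar>0$. In this state the generators with small arguments behave as numbers. So the relations alone do not force the perturbative expansion, and a choice of states as in Theorem~\ref{main} cannot be avoided.
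\end{rem}

\section{The asymptotic expansion}\label{sec:proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{main}]
First fix $N$, a bounded set $B\subset\Fcal$ and a bound on the length of words. Choose $\Ocal$ containing a common compact support of $B$, and $D\geq\nu$ bounding the degrees. Take $\chi$ and $\Psi_\ell$ from Definition~\ref{formalstate}, $S^\sharp$ and $\Xi$ from Proposition~\ref{sharp}, and $S'$ from Proposition~\ref{extension}. All estimates in the next two paragraphs are uniform over the words under consideration.

Let $F\in B$. By Lemma~\ref{small}, $F$ is small for small $\hbar$, and $\hat F$ stays in a bounded subset of $\Fcal(\Ocal)$. By Proposition~\ref{sharp}, $S'(F)$ agrees on $\Xi\otimes\Psi$ with $[\Scal_\chi(\hat F)]_N$, up to $C\ep^N\|\Psi\|_l$. Here $\hat F$ is treated as a fixed functional. Each coefficient of $\Scal_\chi(\hat F)$ is the phase $e^{i\hat F(\ph_0)}$ times a continuous polynomial in $\hat f$, so we may insert the Taylor expansion of $\hat F$ in $\hbar$ at the cost of an error of the same size. By Lemma~\ref{formal}(a), with $\psi$ the Taylor series of $o_F$, the resulting formal series is $\Scal_\chi(F)$. Thus $S'(F)$ is close to $\Scal_\chi(F)$, and so $\word(S')$ is close to $\word(\Scal_\chi)$.

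Put $\Psi=[\Psi_\ell]_N$ with $\ell=\ep^{-\delta}$. Choose $\delta>0$ so small that the finitely many relevant norms of the coefficients of $\Psi_\ell$ are $O(\ep^{-1/2})$. Then
\[
\langle\Xi\otimes\Psi,\word(S')(\Xi\otimes\Psi)\rangle
=\bigl[\langle\Psi_\ell,\word(\Scal_\chi)\Psi_\ell\rangle\bigr]_N+O(\ep^{N-1})
=[\omega(\word)]_N+O(\ep^{N-1}).
\]
The empty word shows that $\|\Psi\|=1+O(\ep^{N-1})$. Proposition~\ref{extension}, applied to $\Xi\otimes\Psi/\|\Psi\|$, gives states on $\fA_\hbar$ with the same expansion.

It remains to let $N$ and $B$ grow. Write $\mathcal B=\bigcup_jB_j$ with $B_j$ bounded and increasing. Let $\mathcal W_j$ be the set of words of length at most $j$ with letters in $B_j$. Each $\omega_n$ is bounded on $\mathcal W_j$. The construction with $N=j+2$ gives states $\omega_\hbar^{(j)}$ and numbers $\ep_j\leq1$ such that, for $\word\in\mathcal W_j$ and $\ep\leq\ep_j$,
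\[
\bigl|\omega_\hbar^{(j)}(\word(S_\hbar))-[\omega(\word)]_j\bigr|\leq\ep^j,\qquad\ep_j\sum_{n\leq j}|\omega_n(\word)|\leq1 .
\]
We may assume that $\ep_j$ decreases strictly to $0$. Put $\omega_\hbar=\omega_\hbar^{(j)}$ for $\ep_{j+1}<\ep\leq\ep_j$, and use the state of Remark~\ref{trivial} for $\ep>\ep_1$. For any fixed $\word$ and $N$, the two inequalities give $|\omega_\hbar(\word(S_\hbar))-[\omega(\word)]_N|\leq2\ep^N$ for all sufficiently small $\ep$.
\end{proof}

\subsection{The classical limit and the vacuum}
\begin{cor}
For the states of Theorem~\ref{main} and $F,G\in\mathcal B$,
\[
\lim_{\hbar\to0}\omega_\hbar(S_\hbar(F))=e^{iF(\ph_0)},\qquad
\lim_{\hbar\to0}\frac1{i\hbar}\,\omega_\hbar\bigl([S_\hbar(F),S_\hbar(G)]\bigr)=\{e^{iF},e^{iG}\}(\ph_0),
\]
with the Peierls bracket of the full Lagrangian.
\end{cor}
\begin{proof}
By \eqref{relative}, $\Scal_\chi(F)=e^{iF(\ph_0)}\bigl(1+i\ep\,\eta(F^{(1)}(\ph_0))+O(\ep^2)\bigr)$. Now use $[\eta(x),\eta(y)]=i\Delta_q(x,y)$.
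\end{proof}

\begin{cor}
Let $d=4$ and $V=-\lambda\ph^4/4!$, with any $\lambda\neq0$. There are states $\omega_\hbar$ on $\fA_\hbar$ such that $\omega_\hbar(\word(S_\hbar))$ has the asymptotic expansion $\omega_{\rm vac}(\word)$ for every word whose letters have Gevrey coefficients. In particular, for $F=\int f\ph\,dx$ with $f$ of Gevrey class, the expansion of $\omega_\hbar(S_\hbar(F))$ is the generating series of the renormalized time-ordered Green's functions of massive $\ph^4$ theory in the adiabatic limit.
\end{cor}
\begin{proof}
Combine Theorem~\ref{main} with Proposition~\ref{vacuum} and Example~\ref{gevrey}.
\end{proof}

\subsection{The star product}
The next statement involves no choice of states and no restriction on the test functions.

\begin{cor}\label{taylor}
Let $A$ be a finite linear combination of words with letters in $\Fcal(\Ocal)$ and coefficients in $\CC[\ep]$. If $\|A(S_\hbar)\|=O(\ep^N)$, then $A(\Scal_\chi)$ vanishes modulo $\ep^N$, at every smooth solution and for every renormalization prescription. In particular,
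\[
\bigl(S_\hbar(F)\bigr)_{\hbar>0}\mapsto\Scal_\chi(F)
\]
defines a $*$-homomorphism from the $*$-algebra over $\CC[\ep]$ generated by these sections of $(\fA_\hbar)_{\hbar>0}$ onto the $*$-algebra generated by the relative $S$-matrices of pAQFT.
\end{cor}
\begin{proof}
Apply Theorem~\ref{main} to the finite set of letters of $A$ and to the formal state of Example~\ref{vector}. Since states have norm $1$, the series $\langle\Psi,A(\Scal_\chi)\Psi\rangle$ vanishes modulo $\ep^N$ for every $\Psi\in\Hcal^\infty$. Now polarize.
\end{proof}

\begin{rem}
For regular interactions and observables, the relative $S$-matrix \eqref{relative} is the image of $e^{iF}$ under the time-ordered quantization map followed by the quantum M{\o}ller operator. The interacting star product of \cite{HR20} is defined by requiring this composite map to be a homomorphism. For local functionals, $\Scal_\chi(F)\Scal_\chi(G)$ is thus the renormalized image of the interacting star product of $e^{iF}$ and $e^{iG}$. In this sense $e^{iF}\mapsto S_\hbar(F)$ is a nonformal quantization map, and Theorem~\ref{main} exhibits the star product as the asymptotic expansion of the product in $\fA_\hbar$. By Remark~\ref{trivial}, this has to be understood in suitable states and not in the universal norm.
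\end{rem}

\section{Conclusions}

We have shown that the formal states of renormalized perturbation theory are asymptotic to states on the dynamical C$^*$-algebras. This holds in every dimension, for every polynomial interaction of degree at least three, and around every smooth classical solution. The entire perturbation series is therefore compatible with exact positivity, exact locality and the exact Schwinger--Dyson relation at nonzero $\hbar$.

The states are not canonical, just as a smooth function is not determined by its Taylor series. They are built with a short distance scale that tends to zero with $\hbar$, and we have not shown that they are Poincar\'e invariant or satisfy a spectrum condition. The existence of vacuum states on $\fA_\hbar$ is a different problem, and our result does not conflict with the triviality theorem of \cite{ADC21}.

We do not know whether one family of states can give the full expansion for all smooth test functions at once. It would also be desirable to treat curved spacetimes, where Lemma~\ref{product} needs a microlocal replacement, and to include the kinetic perturbations and the unitary Master Ward Identity of \cite{BDFR23}, which together imply the time-slice axiom.

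\begin{thebibliography}{DFKR14}
\small
\bibitem[ADC21]{ADC21} M.~Aizenman and H.~Duminil-Copin, Marginal triviality of the scaling limits of critical 4D Ising and $\phi^4_4$ models, \emph{Ann. of Math.} 194 (2021).
\bibitem[BR18]{BR18} D.~Bahns and K.~Rejzner, The quantum Sine-Gordon model in perturbative AQFT, \emph{Commun. Math. Phys.} 357 (2018).
\bibitem[BDF09]{BDF09} R.~Brunetti, M.~D\"utsch and K.~Fredenhagen, Perturbative algebraic quantum field theory and the renormalization groups, \emph{Adv. Theor. Math. Phys.} 13 (2009), arXiv:0901.2038.
\bibitem[BDFR23]{BDFR23} R.~Brunetti, M.~D\"utsch, K.~Fredenhagen and K.~Rejzner, The unitary Master Ward Identity: time slice axiom, Noether's theorem and anomalies, \emph{Ann. Henri Poincar\'e} 24 (2023), arXiv:2108.13336.
\bibitem[BrF00]{BrF00} R.~Brunetti and K.~Fredenhagen, Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds, \emph{Commun. Math. Phys.} 208 (2000).
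\bibitem[BFR25]{BFR25} R.~Brunetti, K.~Fredenhagen and K.~Rejzner, Perturbative algebraic quantum field theory and beyond, arXiv:2512.14227.
\bibitem[BuF20]{BuF20} D.~Buchholz and K.~Fredenhagen, A C$^*$-algebraic approach to interacting quantum field theories, \emph{Commun. Math. Phys.} 377 (2020), arXiv:1902.06062.
\bibitem[BuF21]{BuF21} D.~Buchholz and K.~Fredenhagen, Dynamical C$^*$-algebras and kinetic perturbations, \emph{Ann. Henri Poincar\'e} 22 (2021).
\bibitem[Col16]{Col16} G.~Collini, Fedosov quantization and perturbative quantum field theory, arXiv:1603.09626.
\bibitem[DF01]{DF01} M.~D\"utsch and K.~Fredenhagen, Algebraic quantum field theory, perturbation theory, and the loop expansion, \emph{Commun. Math. Phys.} 219 (2001).
\bibitem[DFKR14]{DFKR14} M.~D\"utsch, K.~Fredenhagen, K.~J.~Keller and K.~Rejzner, Dimensional regularization in position space and a forest formula for Epstein--Glaser renormalization, \emph{J. Math. Phys.} 55 (2014), arXiv:1311.5424.
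\bibitem[EG73]{EG73} H.~Epstein and V.~Glaser, The role of locality in perturbation theory, \emph{Ann. Inst. H. Poincar\'e A} 19 (1973).
\bibitem[FNW81]{FNW81} S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald, Singularity structure of the two-point function in quantum field theory in curved spacetime, II, \emph{Ann. Phys.} 136 (1981).
\bibitem[GR26]{GR26} B.~M.~W.~Graham and K.~Rejzner, Measurement schemes for interacting quantum fields, arXiv:2612.11197.
\bibitem[HR20]{HR20} E.~Hawkins and K.~Rejzner, The star product in interacting quantum field theory, \emph{Lett. Math. Phys.} 110 (2020).
\bibitem[Hep74]{Hep74} K.~Hepp, The classical limit for quantum mechanical correlation functions, \emph{Commun. Math. Phys.} 35 (1974).
\bibitem[HW02]{HW02} S.~Hollands and R.~M.~Wald, Existence of local covariant time ordered products of quantum fields in curved spacetime, \emph{Commun. Math. Phys.} 231 (2002).
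\bibitem[HW05]{HW05} S.~Hollands and R.~M.~Wald, Conservation of the stress tensor in perturbative interacting quantum field theory in curved spacetimes, \emph{Rev. Math. Phys.} 17 (2005), arXiv:gr-qc/0404074.
\bibitem[Kos70]{Kos70} B.~Kostant, Quantization and unitary representations, \emph{Lecture Notes in Math.} 170, Springer (1970).
\bibitem[SF73]{SF73} G.~Strang and G.~Fix, A Fourier analysis of the finite element variational method, in \emph{Constructive Aspects of Functional Analysis}, Cremonese (1973).
\bibitem[Sym83]{Sym83} K.~Symanzik, Continuum limit and improved action in lattice theories, I, \emph{Nucl. Phys. B} 226 (1983).
\bibitem[TZ20]{TZ20} M.~Taslimi Tehrani and J.~Zahn, Background independence in gauge theories, \emph{Ann. Henri Poincar\'e} 21 (2020), arXiv:1804.07640.
\bibitem[WMB04]{WMB04} W.~F.~Wreszinski, L.~A.~Manzoni and O.~Bolina, Existence of the Bogoliubov $S(g)$ operator for the $(:\!\phi^4\!:)_2$ quantum field theory, \emph{J. Math. Phys.} 45 (2004), arXiv:math-ph/0306042.
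\end{thebibliography}

\end{document}
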